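# Positive entropy during the transient of a deterministic, partially asymmetric neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parallel dynamics of $N$ Ising spins with Gaussian couplings of asymmetry $k$. Crisanti, Falcioni and Vulpiani found numerically that the transient of this deterministic system has positive Shannon entropy when the asymmetry is strong enough. We prove that such a complex phase exists and contains the interval $3/4\le k\le4/3$. There, with probability exponentially close to one, the mean entropy of the single-spin histories exceeds $0.24$ on time windows up to order $N$. In the infinite network the bound holds at all times. We also prove that correlations decay exponentially near $k=1$, compute the leading correction to the entropy $\ln2$ there, and show that the entropy is $O(k^2\ln(1/k))$ as $k\to0$.

## 1. Introduction

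A spin system with asymmetric couplings has no energy that forces it to relax. Under deterministic updating a finite system must end on a cycle, but it may first pass through a very long transient. Crisanti *et al* [1993] measured the Shannon entropy of single-spin histories during this transient in the asymmetric Sherrington–Kirkpatrick model. They found it positive for asymmetry $k>k_c\approx0.5$, and left open whether $k_c$ marks a sharp transition or a crossover.

The fully asymmetric case $k=1$ is special. A spin of the infinite network then receives no feedback from its own past, and its history is a sequence of coin tosses [Gutfreund *et al* 1988]. For $k\ne1$ there is a retarded self-interaction, proportional to $\lambda=(1-k^2)/(1+k^2)$, and the mean-field equations have no closed solution.

These equations have been expanded formally [Rieger *et al* 1989] and simulated, with evidence that the initial state is forgotten for $\lambda<0.825$ [Eissfeller and Opper 1994]. In finite systems, changes in the attractors have been located near $\lambda=0.5$ and $\lambda=0.33$ [Nützel 1991, Bastolla and Parisi 1998, Hwang *et al* 2019]. Bastolla and Parisi also argue that transients are exponentially long for all $|\lambda|<1$.

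Those conclusions rest on simulations or on unproved hypotheses about long times. We know of no proof of positive entropy at any $k\neq1$. Sensitivity to initial conditions does not by itself imply it: in smooth chaotic networks a single neuron can be predictable from its own past [Yadav *et al* 2026]. General convergence theorems for Gaussian iterations reach about $\ln N/\ln\ln N$ steps [Rush and Venkataramanan 2018] and do not describe the long-time behaviour of the limit.

In this paper we prove positive entropy on an explicit interval of $k$, for the finite network and for the estimator used by Crisanti *et al*. We assume neither stationarity nor decay of correlations. Instead we follow the distance of the current state from the linear span of all earlier states. This distance fixes the amount of fresh noise in the local fields, and that noise keeps the next state away from the span. The total feedback is bounded however long the memory is, so the argument closes.

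Sect. 2 describes the model and decomposes the local fields. Sect. 3 proves the entropy bound. Sect. 4 treats the infinite network near $k=1$ and near $k=0$. Sect. 5 summarizes the results and states what remains open.

## 2. The model

The state $\mathbf S(t)=(\sigma_1(t),\dots,\sigma_N(t))$ evolves by
$$\sigma_i(t+1)=\operatorname{sign}\sum_jJ_{ij}\sigma_j(t),\qquad J=\frac{J^{\rm S}+kJ^{\rm A}}{\sqrt{1+k^2}},\qquad 0<k<\infty. \tag{2.1}$$
Here $J^{\rm S}$ is symmetric and $J^{\rm A}$ is antisymmetric. Their diagonals vanish, and their entries above the diagonal are independent standard Gaussians. The overall scale of $J$ is irrelevant. We have $\mathbb EJ_{ij}J_{ji}=\lambda$ for $i\ne j$, and $3/4\le k\le4/3$ means $|\lambda|\le0.28$.

Consider the frequencies of the words of length $n+1$ in $\sigma_i(1),\dots,\sigma_i(T)$. Let $h^{(i)}(n)$ be the entropy of this distribution minus that of its marginal on the first $n$ letters. The measured entropy is
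$$\langle h\rangle=\frac1N\sum_ih^{(i)}(n). \tag{2.2}$$

We write $\Phi$ for the normal distribution function, $Z$ for a standard Gaussian, and $\gamma=\mathbb E|Z|=\sqrt{2/\pi}$. Positive absolute constants $c$ and $K$ may change from line to line.

It is convenient to use $\tilde J=J+D$, where $D$ is an independent diagonal matrix with independent $N(0,1+\lambda)$ entries. Then
$$\mathbb E\,(u\cdot\tilde Jv)(u'\cdot\tilde Jv')=(u\cdot u')(v\cdot v')+\lambda(u\cdot v')(v\cdot u'). \tag{2.3}$$
The following is the conditioning method of Bolthausen [2014], in the Gram–Schmidt form of Li and Wei [2022]. The conditional law for the ensemble (2.3) appears in Gueddari *et al* [2024].

Reveal $\tilde Ju_1,\tilde Ju_2,\dots$, where the $u_j$ are orthonormal and each is determined by what has already been revealed. Let $P_j$ project on $u_1,\dots,u_j$. For fixed $u$'s, (2.3) shows that
$$\tilde Ju_j-\lambda\sum_{i<j}u_i\,(u_j\cdot\tilde Ju_i)$$
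is uncorrelated with $\tilde Ju_1,\dots,\tilde Ju_{j-1}$ and has covariance
$$\Sigma_j=I-\lambda^2P_{j-1}+\lambda u_ju_j^T .$$
The same conditional law holds for adaptive $u$'s, since the conditioning fixes them. So this vector equals $\Sigma_j^{1/2}g_j$, where $g_j$ is a standard Gaussian vector independent of the past. For $i<j$ we have $u_j\cdot\tilde Ju_i=u_j\cdot g_i$.

Put $U=(u_1,\dots,u_m)$ and $W=(g_1,\dots,g_m)$. For $x=Uv+au_{m+1}$, substitution gives
$$\tilde Jx=Wv+\lambda UW^Tx+URv+a\,\Sigma_{m+1}^{1/2}g_{m+1}. \tag{2.4}$$
The $m\times m$ matrix $R$ has entries
$$R_{ij}=(\sqrt{1-\lambda^2}-1)\,u_i\cdot g_j,\qquad R_{ji}=-\lambda\,u_i\cdot g_j\qquad(i<j),$$
and $R_{jj}=(\sqrt{1+\lambda}-1-\lambda)\,u_j\cdot g_j$. The numbers $u_i\cdot g_j$ with $i\le j$ are independent standard Gaussians, so $\mathbb E\|R\|\le K\sqrt m$.

The four terms in (2.4) are the old noise, the feedback, a small remainder and the fresh noise.

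## 3. Positive entropy during the transient

**Theorem 1.** *There are constants $\varepsilon,c,T_0>0$ with the following property. Let $3/4\le k\le4/3$, let $N$ be large, and fix any initial state independently of $J$. Let $T_0\le T\le\varepsilon N$ and $2^n\le\sqrt T$. With probability at least $1-e^{-cN}$:*

*(a) for $1\le t\le T$, the squared distance of $\mathbf S(t)$ from the span of $\mathbf S(0),\dots,\mathbf S(t-1)$ is at least $0.35N$;*

*(b) $\langle h\rangle>0.24$.*

In particular the orbit does not close during this time, and any two of its states have overlap at most $\sqrt{0.65}<0.81$ in absolute value.

### 3.1. One spin

A spin $\operatorname{sign}(X+aZ)$, with $X$ given, has variance $f(X/a)$, where $f(x)=4\Phi(x)\Phi(-x)$. We show that feedback of root mean square at most $0.28\gamma$ cannot bring the mean variance down to $0.35$.

**Lemma.** *There are a Lipschitz function $F$ and a constant $\nu>0$ such that, for $\sqrt{0.35}\le a\le1$ and all real $z,w$,*
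$$f\Big(\frac{\sqrt{1-a^2}\,z+w}{a}\Big)\ge F(z)-\nu w^2,\qquad \mathbb EF(Z)-\nu(0.28\gamma)^2\ge0.3507. \tag{3.1}$$

*Proof.* The inequality of Pólya [1949] states that $f(x)\ge e^{-2x^2/\pi}$. Put $x=\sqrt{1.2}\,|z|$ and $v=\gamma|w|/\sqrt{0.35}$. Since $\gamma^2\cdot0.65/0.35<1.2$, the value of $f$ in (3.1) is at least $e^{-(x+v)^2}$.

Let $\omega=e^{-5x^2/4}=e^{-3z^2/2}$. The tangent to $e^{-y}$ at $y=0.35+5x^2/4$ gives
$$e^{-(x+v)^2}\ge e^{-0.35}\,\omega\,(1.35+x^2/4-2xv-v^2).$$
Completing a square,
$$\omega(2xv+v^2)\le\tfrac53v^2+\frac{x^2\omega^2}{5/3-\omega}.$$
The first inequality of (3.1) therefore holds with
$$F(z)=e^{-0.35}\Big[\omega\Big(1.35+\frac{x^2}4\Big)-\frac{x^2\omega^2}{5/3-\omega}\Big],\qquad \nu=e^{-0.35}\cdot\frac53\cdot\frac{\gamma^2}{0.35}.$$

For $z=Z$ we have $\mathbb E\omega=1/2$ and $\mathbb Ex^2\omega^m=1.2(1+3m)^{-3/2}$. Hence
$$\mathbb E\frac{x^2\omega^2}{5/3-\omega}=1.2\sum_{m\ge2}\frac{0.6^{m-1}}{(1+3m)^{3/2}}<0.0634 .$$
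Indeed, the first four terms of the sum are below $0.03240$, $0.01139$, $0.00461$ and $0.00203$. The rest is below $0.6^5/(0.4\cdot19^{3/2})<0.00235$.

Also $\frac53\gamma^4(0.28)^2/0.35<0.1514$. The second expression in (3.1) thus exceeds
$$e^{-0.35}(0.675+0.0375-0.0634-0.1514)>0.3507.\qquad\square$$

### 3.2. Propagation along the orbit

For a set $A$ of sites, let $J^{(A)}$ be $\tilde J$ with its diagonal entries in $A$ set to zero. We first prove Theorem 1 for the dynamics generated by $J^{(A)}$, uniformly over fixed sets with $|A|\le2T$. We take $T\le\varepsilon_0N$, with $\varepsilon_0$ a small constant.

Choose the coordinate vectors of $A$ as the first $u$'s. This reveals the entries $D_{ii}$ for $i\in A$. Continue by orthonormalizing the vectors $x_t=\mathbf S(t)/\sqrt N$. If one of them is already in the span, take any new orthogonal direction instead. At most $4\varepsilon_0N$ directions are used.

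Let $a_t$ be the distance of $x_t$ from the span of the preceding directions. Then $a_0^2=1-|A|/N\ge0.35$, and (a) follows if all $a_t^2\ge0.35$.

Fix a small $\delta>0$. If $\varepsilon_0$ is small enough, the following event $\mathcal E$ has probability at least $1-e^{-cN}$:
$$\|R\|,\|D\|\le\delta\sqrt N,\qquad \sup_{|b|=1}\Big|\frac1N\sum_i\Psi((Wb)_i)-\mathbb E\Psi(Z)\Big|\le\delta\quad\text{for }\Psi=F\text{ and }\Psi=|\cdot|. \tag{3.2}$$
Here $W$ and $R$ include all the directions, so the bounds also hold at each earlier stage. To verify the probability, note that symmetrization and contraction bound the mean of the supremum by $K\sqrt{\varepsilon_0}$. The supremum is $K/\sqrt N$-Lipschitz in $W$, and the two norms are $K$-Lipschitz in their Gaussian entries. Gaussian concentration then applies [Boucheron *et al* 2013].

On $\mathcal E$ the feedback is bounded uniformly in time. Since the entries of $x_t$ are $\pm N^{-1/2}$,
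$$|W^Tx_t|=\sup_{|b|=1}Wb\cdot x_t\le\frac1{\sqrt N}\sup_{|b|=1}\sum_i|(Wb)_i|\le(\gamma+\delta)\sqrt N. \tag{3.3}$$
By (2.4), the field is
$$J^{(A)}x_t=X+a_t\Sigma^{1/2}g,\qquad X=\sqrt{1-a_t^2}\,Wb+w .$$
Here $g$ is fresh, $X$ is determined by the revealed past, and $|b|=1$. On $\mathcal E$ we have $|w|\le(0.28\gamma+3\delta)\sqrt N$. For small $\delta$, the Lemma shows that $\mathcal E$ and $a_t^2\ge0.35$ together imply
$$\frac1N\sum_if(X_i/a_t)\ge0.3505. \tag{3.4}$$

Now condition only on the revealed past, and suppose that it satisfies (3.4). Let $\pi_t$ be the conditional law of $\mathbf S(t+1)$. Let $\pi_t^0$ be the law obtained by replacing $\Sigma$ with $I$. Under $\pi_t^0$ the spins are independent, with variances $f(X_i/a_t)$. This has two consequences.

*Distance.* Let $Q$ project on the orthogonal complement of the directions used so far, including that of $x_t$. For small $\varepsilon_0$,
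$$\mathbb E_{\pi_t^0}|Q\mathbf S|^2\ge\sum_iQ_{ii}f(X_i/a_t)\ge(0.3505-4\varepsilon_0)N\ge0.3504N .$$
The function $|Q\mathbf S|$ is convex and 1-Lipschitz. By Talagrand's inequality it has sub-Gaussian fluctuations with an absolute constant. So $a_{t+1}^2<0.35$ has $\pi_t^0$-probability at most $e^{-cN}$.

*Information.* The entropy of a spin is at least $\ln2$ times its variance. Hence $-\ln\pi_t^0(\mathbf S)$ has mean at least $0.2429N$. It is a sum of independent nonnegative variables with bounded second moments, so it falls below $0.242N$ with probability at most $e^{-cN}$. Every set of at most $e^{0.241N}$ configurations therefore has $\pi_t^0$-probability at most $e^{-cN}+e^{-0.001N}$.

Both consequences pass to $\pi_t$. The matrix $\Sigma$ has at most $4\varepsilon_0N$ eigenvalues $s\ne1$, and they satisfy $|s-1|\le0.28$. The density of $N(0,\Sigma)$ relative to $N(0,I)$ has second moment
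$$\prod_s\,[s(2-s)]^{-1/2}\le e^{\varepsilon_0N}.$$
By Cauchy–Schwarz, $\pi_t(B)^2\le e^{\varepsilon_0N}\pi_t^0(B)$ for every $B$. For small $\varepsilon_0$ both probabilities remain exponentially small.

At most $e^{0.241N}$ configurations have $\pi_t$-probability above $e^{-0.241N}$, so the information bound applies to them. Now sum the failure probabilities over $t$ and add that of $\mathcal E$. With probability at least $1-e^{-cN}$,
$$a_{t+1}^2\ge0.35,\qquad\pi_t(\mathbf S(t+1))\le e^{-0.241N}\qquad(0\le t<T). \tag{3.5}$$
This proves (a) for $J^{(A)}$.

### 3.3. Word frequencies

By successive conditioning, the probability that the orbit equals a prescribed path and satisfies (3.5) is at most $e^{-0.241NT}$. It remains to count the paths with $\langle h\rangle\le0.24$.

The word counts of a binary string $s$ of length $T$ define a Markov chain of order $n$. Let $h(s)$ be the entropy of $s$ as defined in Sect. 2. Under this chain the probability of $s$, given its first $n$ letters, is $e^{-(T-n)h(s)}$. For a fixed table of counts and a fixed initial word, these probabilities sum to at most one. Hence
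$$\sum_se^{-(T-n)h(s)}\le2^n(T+1)^{2^{n+1}}\le e^{0.0005T}$$
when $2^n\le\sqrt T$ and $T\ge T_0$.

Taking the $N$th power shows that at most $e^{0.2405NT}$ paths have $\langle h\rangle\le0.24$. On the event (3.5) their total probability is at most $e^{-0.0005NT}$. This proves (b) for $J^{(A)}$.

### 3.4. Removing the diagonal

Over $\varepsilon N$ steps even a small perturbation may change the orbit completely. We therefore compare the probabilities of fixed paths.

Fix a path $\mathcal S=(\mathbf S(0),\dots,\mathbf S(T))$. Let $P$ project on the span of its first $T$ states, and put $A=A(\mathcal S)=\{i:P_{ii}>1/2\}$. Since $\operatorname{tr}P\le T$, we have $|A|\le2T$. We claim that
$$\mathbb P(J\text{ generates }\mathcal S)\le e^{2T}\,\mathbb P(J^{(A)}\text{ generates }\mathcal S). \tag{3.6}$$

Write $J=\sqrt{1-|\lambda|}\,J'+\sqrt{|\lambda|}\,J''$, with independent zero-diagonal Gaussian matrices. The off-diagonal entries of $J'$ are independent. The matrix $J''$ is symmetric or antisymmetric according to the sign of $\lambda$. Given $J''$, the rows of $J$ are independent, and so are those of $J^{(A)}$. Whether $\mathcal S$ is generated depends only on the projections of the rows by $P$.

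For $i\in A$ the two projected rows have the same law. For $i\notin A$, let $p$ be the $i$th column of $P$, so that $|p|^2=P_{ii}\le 1/2$. The projected rows have equal means. Their covariances on the range of $P$ are
$$(1-|\lambda|)(P-pp^T)\qquad\text{and}\qquad(1-|\lambda|)(P-pp^T)+(1+\lambda)pp^T .$$
The first is the smaller. The ratio of the first density to the second is therefore at most its value at the mean,
$$\Big(1+\frac{1+\lambda}{1-|\lambda|}\,\frac{P_{ii}}{1-P_{ii}}\Big)^{1/2}\le e^{2P_{ii}} .$$
Multiplying over $i$ and averaging over $J''$ gives (3.6).

Sum (3.6) over the paths that violate (a) or (b), grouping them by $A(\mathcal S)$. By Sects. 3.2 and 3.3 the result is at most
$$e^{2T}\sum_{j\le2T}\binom Nj\,e^{-cN},$$
where $c$ does not depend on $T\le\varepsilon_0N$. For $T\le\varepsilon N$ with $\varepsilon$ small enough, this is at most $e^{-cN/2}$. Theorem 1 is proved. $\square$

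## 4. Correlations and entropy in the infinite network

Take $\mathbf S(0)$ uniformly at random and let $N\to\infty$ at fixed time. The limit is the single-spin process simulated by Eissfeller and Opper [1994], which we write as follows.

Let $\sigma_0$ be a fair sign and $\xi_0,\xi_1,\dots$ be standard Gaussians, all independent. For $j\ge-1$ let $\mathcal F_j$ be generated by $\sigma_0,\xi_0,\dots,\xi_j$. Let $e_0,e_1,\dots$ be the orthonormalization of $\sigma_0,\sigma_1,\dots$ in $L^2$. Define recursively
$$\phi_t=\sum_{j\le t}\mathbb E[\sigma_te_j]\,\xi_j,\qquad\psi_t=\sum_{j<t}\mathbb E[\sigma_t\xi_j]\,e_j,\qquad y_t=\phi_t+\lambda\psi_t,\qquad\sigma_{t+1}=\operatorname{sign}y_t. \tag{4.1}$$
Thus $y_t=X_t+a_t\xi_t$, where $a_t=\mathbb E\sigma_te_t$ and $X_t$ is $\mathcal F_{t-1}$-measurable. We have $a_0=1$ and
$$a_{t+1}^2\ge\mathbb E\operatorname{Var}(\sigma_{t+1}|\mathcal F_{t-1})=\mathbb Ef(X_t/a_t)>0 .$$

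The empirical law of the spin histories converges in probability to that of (4.1). For $\tilde J$ this follows by induction on the joint empirical law of the spins and the rows of $W$. The first two terms of (2.4) converge in empirical law to $X_t$. The last two equal $a_tg$ up to a vector of norm $o(\sqrt N)$. Since $y_t$ has no atom, the signs converge too.

The diagonal has no effect at fixed time. As $\|\tilde J\|=O(\sqrt N)$, removing $D$ and changing $o(N)$ spins alters $\tilde Jx_t$ by $o(\sqrt N)$ in norm. This changes only $o(N)$ signs at the next step.

The Gaussian process $\phi$ has covariance $C(t,s)=\mathbb E\sigma_t\sigma_s$. Write the projection of $\sigma_t$ on $\phi_0,\dots,\phi_{t-1}$ as $\sum_sG(t,s)\phi_s$. Then
$$\psi_t=\sum_{s<t}G(t,s)\sigma_s .$$
By Gaussian integration by parts, $G(t,s)$ is the derivative of $\mathbb E\sigma_t$ with respect to a constant added to $\phi_s$, with all coefficients held fixed.

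Two symmetries follow by induction. First, every $\sigma_t$ is an odd function of $(\sigma_0,\xi)$. Second, $\sigma_t$ depends only on the $\xi_j$ with $t-j$ odd, and on $\sigma_0$ if $t$ is even. So spins at even times are independent of those at odd times, and $G(t,s)=0$ for even $t-s$.

Let $h_t=H(\sigma_{t+1}|\sigma_0,\dots,\sigma_t)$. As in (3.3), $\|\psi_t\|_2\le\gamma$. For $|\lambda|\le0.28$ the Lemma then gives $a_t^2\ge0.35$ by induction, and
$$h_t\ge H(\sigma_{t+1}|\mathcal F_{t-1})\ge0.35\ln2>0.24\qquad\text{for every }t. \tag{4.2}$$

### 4.1. Near full asymmetry

**Theorem 2.** *If $|\lambda|\le1/40$, then $|C(t,s)|\le0.6\,(10|\lambda|)^{|t-s|/2}$ for $t\ne s$, and*
$$h_t=\ln2-\frac{2\lambda^2}{(\pi-2)^2}+O\big(|\lambda|^3+\lambda^2(2/\pi)^t\big) \tag{4.3}$$
*with an absolute implied constant.*

*Proof.* The case $\lambda=0$ is immediate. Otherwise put $\beta=(10|\lambda|)^{-1/2}\ge2$. Whenever $a_t^2\ge0.91$, we have for numbers $X,X'$
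$$\mathbb E\,|\operatorname{sign}(X+a_tZ)-\operatorname{sign}(X'+a_tZ)|\le0.85\,|X-X'|. \tag{4.4}$$
We apply this to two modifications of the process.

First add $\theta$ to $\phi_s$, and call the resulting spins $\sigma_t^\theta$. Put
$$\hat G(t,s)=\sup_{\theta\ne0}\frac{\mathbb E|\sigma_t^\theta-\sigma_t|}{|\theta|}\ge|G(t,s)| .$$
By (4.4),
$$\hat G(t+1,s)\le0.85\Big(\delta_{ts}+|\lambda|\sum_{s<r<t}\hat G(t,r)\hat G(r,s)\Big). \tag{4.5}$$

Second, reverse the signs of $\sigma_0,\xi_0,\dots,\xi_j$, and call the resulting spins $\sigma_t'$. Put
$$d(t,j)=\tfrac12\big\|\mathbb E\big[\,|\sigma_t-\sigma_t'|\;\big|\,\mathcal F_j\big]\big\|_2\le1 .$$
Oddness gives $\mathbb E[\sigma'_t|\mathcal F_j]=-\mathbb E[\sigma_t|\mathcal F_j]$, so $\|\mathbb E[\sigma_t|\mathcal F_j]\|_2\le d(t,j)$.

The reversal changes $\phi_t$ by $-2\mathbb E[\phi_t|\mathcal F_j]$. The norm of $\mathbb E[\phi_t|\mathcal F_j]$ equals that of the projection of $\sigma_t$ on $\sigma_0,\dots,\sigma_j$, which is at most $d(t,j-1)$. For $j<t$, (4.4) therefore gives
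$$d(t+1,j)\le0.85\Big(d(t,j-1)+|\lambda|\sum_{r<t}\hat G(t,r)\,d(r,j)\Big), \tag{4.6}$$
where the first term is absent for $j=-1$.

We prove by induction on $t$ that
$$a_t^2\ge0.91,\qquad\sum_{s<t}\beta^{t-1-s}\hat G(t,s)\le1,\qquad d(t,j)\le0.6\,\beta^{-(t-1-j)}\quad(j\le t-2). \tag{4.7}$$
These hold at $t=0$. Suppose they hold up to time $t$. Then $d(r,j)\le\beta^{-(r-1-j)}$ for all $r\le t$ and all $j$.

Since $|\lambda|\beta^2=0.1$, (4.5) bounds the next weighted sum by $0.85\cdot1.1<1$. Likewise (4.6) gives
$$d(t+1,j)\le0.85(0.6+0.1)\beta^{-(t-j)}\le0.6\,\beta^{-(t-j)} .$$
Finally $1-a_{t+1}^2\le d(t+1,t-1)^2\le0.09$. This proves (4.7). The decay of $C$ follows from $|C(t,s)|\le d(t,s-1)$ for $s<t$.

We turn to (4.3). Errors in random variables are measured in any fixed $L^p$. By (4.7) and parity, $X_t=O(\lambda)$ and $a_t=1-O(\lambda^2)$. This suffices for $t<2$, so let $t\ge2$.

By (4.7) again, the terms with $j\le t-4$ contribute $O(\lambda^2)$ to $\phi_t$, and $\sum_{s\le t-3}|G(t,s)|\le10|\lambda|$. The coefficient of $\xi_{t-2}$ in $\phi_t$ is therefore $C(t,t-2)+O(\lambda^2)$. Moreover $G(t,t-1)=\mathbb E[\sigma_t\xi_{t-1}]/a_{t-1}=\gamma+O(\lambda)$. Hence
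$$\mathbb E[\sigma_{t+1}|\mathcal F_{t-1}]=2\Phi(X_t/a_t)-1=\gamma C(t,t-2)\,\xi_{t-2}+\gamma^2\lambda\,\sigma_{t-1}+O(\lambda^2).$$

By parity, $\mathcal F_{t-3}$, $\sigma_{t-1}$ and $\xi_{t-1}$ together determine $\sigma_0,\dots,\sigma_t$. Given these data, $\xi_{t-2}$ is a standard Gaussian truncated at $-X_{t-2}/a_{t-2}$. Its conditional mean is $\gamma\sigma_{t-1}+O(|X_{t-2}|)$. Thus
$$m_t:=\mathbb E[\sigma_{t+1}|\sigma_0,\dots,\sigma_t]=\gamma^2\big(C(t,t-2)+\lambda\big)\sigma_{t-1}+O(\lambda^2).$$
Multiplying by $\sigma_{t-1}$ and averaging gives
$$C(t+1,t-1)=\gamma^2\big(C(t,t-2)+\lambda\big)+O(\lambda^2).$$
This recursion is a contraction, so
$$C(t+1,t-1)=\frac{2\lambda}{\pi-2}+O(\lambda^2+|\lambda|\gamma^{2t}).$$
Since $h_t=\ln2-\frac12\mathbb Em_t^2+O(\mathbb Em_t^4)$, (4.3) follows. $\square$

### 4.2. Near symmetry

Let $\rho_t=\mathbb P(\sigma_{t+1}\ne\sigma_{t-1})$, and let $\bar\rho$ be its average over $1\le t\le T$.

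**Theorem 3.** *For $0<k\le1$,*
$$\bar\rho\le K(k^2+T^{-1/2}),\qquad\limsup_{T\to\infty}\frac1T\sum_{t=1}^Th_t\le Kk^2\ln(2/k). \tag{4.8}$$

*Proof.* We use a balance equation for $\mathbb E|y_t|$, whose relaxation was studied numerically by Bastolla and Parisi [1998]. Let $\mathcal U$ be the linear isometry that sends each $\sigma_t$ to $\phi_t$, and define
$$\Omega(x,z)=\mathbb E[x\,\mathcal Uz]-\mathbb E[z\,\mathcal Ux].$$
By (4.1), $\mathbb E\sigma_s\psi_t=\mathbb E\sigma_t\phi_s$. Hence
$$\mathbb E\sigma_ty_{t-1}-\mathbb E\sigma_{t-1}y_t=(1-\lambda)\,\Omega(\sigma_t,\sigma_{t-1}),$$
and so
$$2\,\mathbb E\big[|y_t|;\,\sigma_{t+1}\ne\sigma_{t-1}\big]=\mathbb E|y_t|-\mathbb E|y_{t-1}|+(1-\lambda)\,\Omega(\sigma_t,\sigma_{t-1}). \tag{4.9}$$

*The left side is at least $\rho_t^2$.* We first show that $G$ and $C$ are nonnegative. Suppose this holds up to time $t$. As $\lambda\ge0$, the spins up to $\sigma_{t+1}$ are nondecreasing functions of $\sigma_0$ and $\phi$. This gives $G(t+1,s)\ge0$. Nondecreasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated [Pitt 1982]. Writing $\sigma_0$ as the sign of an independent Gaussian, we get $C(t+1,s)\ge0$.

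Now fix $\sigma_0$ and the residuals $\phi_s-C(s,t)\phi_t$, which are independent of $\phi_t$. Then $y_t$ equals $\phi_t$ plus a nondecreasing function of $\phi_t$. The values of $\phi_t$ for which $|y_t|\le\delta$ lie in an interval of length at most $2\delta$, so $\mathbb P(|y_t|\le\delta)\le\delta$. The integral of $|y_t|$ over any event of probability $\rho_t$ is therefore at least $\rho_t^2/2$.

*The sum of the $\Omega$ terms is at most $K(1+T\bar\rho)$.* Let $x,x',z,z'$ be spins of the process, with $\mathbb P(x\ne x')\le r$ and $\mathbb P(z\ne z')\le r$. Images under $\mathcal U$ are Gaussian, so Hölder's inequality with exponents $4/3$ and $4$ gives
$$|\Omega(z'-z,x'-x)|\le2\cdot2r^{3/4}\cdot3^{1/4}\cdot2r^{1/2}\le11r^{5/4}. \tag{4.10}$$

We apply the point-removal argument of Young [1936] on an interval $[p,q]$ with $\sum_{p<t<q}\rho_t\le1$. For times $p=t_0<\dots<t_m=q$ of alternating parity, consider
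$$\sum_{l=1}^m\Omega(\sigma_{t_l},\sigma_{t_{l-1}}).$$
Removing two adjacent interior times $t_l,t_{l+1}$ preserves the alternation. It decreases the sum by
$$\Omega(\sigma_{t_{l+2}}-\sigma_{t_l},\ \sigma_{t_{l+1}}-\sigma_{t_{l-1}}).$$
Here (4.10) applies with $r_l=\sum_{t_{l-1}<t<t_{l+2}}\rho_t$. Since $\sum_lr_l\le3$, for $m\ge3$ some $l$ has $r_l\le3/(m-2)$. Start from all the integer times and remove such pairs until $m\le2$. This gives
$$\Big|\sum_{p<t\le q}\Omega(\sigma_t,\sigma_{t-1})\Big|\le4+11\sum_{j\ge1}(3/j)^{5/4}\le K .$$
Cutting $[0,T]$ whenever the accumulated sum of the $\rho_t$ exceeds one produces at most $1+T\bar\rho$ such intervals. This proves the claim.

Now sum (4.9) over $t$. Using $\mathbb E|y_t|\le2$ and $1-\lambda\le2k^2$, we obtain
$$T\bar\rho^{\,2}\le\sum_{t=1}^T\rho_t^2\le2+Kk^2(1+T\bar\rho).$$
This gives the first bound in (4.8). The second follows because $h_t$ is at most the binary entropy of $\rho_t$, which is concave. $\square$

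## 5. Summary and conclusions

The positive entropy observed by Crisanti *et al* [1993] is not a finite-size effect for $3/4\le k\le4/3$. In this range the measured entropy exceeds $0.24$ for all but an exponentially small fraction of the couplings, on time windows up to order $N$. In the infinite network the bound holds at every step. The proof compares the fresh noise in the local fields with the feedback, whose root mean square in the limit never exceeds $|\lambda|\sqrt{2/\pi}$.

For $0.976\le k\le1.025$ correlations decay at least exponentially. The stretched exponential suggested by the simulations therefore cannot be the asymptotic law in that range. The entropy there is $\ln2-2\lambda^2/(\pi-2)^2+O(|\lambda|^3)$. At the other end, the entropy tends to zero with $k$, at least as fast as $k^2\ln(1/k)$.

We have not located the transition or decided whether it is sharp. Our results show that any threshold for positive entropy below $k=1$ satisfies $k_c\le3/4$. The number $3/4$ comes from treating the feedback as the worst perturbation of its size, and we do not expect it to be optimal. Positivity for $0<k<3/4$, and the exponential length of the transient, are not proved here.
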